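# Exact Thresholds and Critical Behavior of Linear Encoders in Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Verdú showed that, for i.i.d. discrete-continuous mixtures, Gaussian sensing matrices attain finite noise sensitivity at all measurement rates above the information dimension. We determine the threshold for every stationary ergodic source of finite variance. It is an Assouad-type version of the information dimension, and it is the same for optimal linear encoders and for all i.i.d. matrix ensembles that satisfy Lindeberg's condition. It can equal one when the threshold of nonlinear encoders is zero. We then study mixtures at rates $\epsilon$ above the threshold. Under a mild regularity condition, weighting the columns of a Gaussian matrix yields decoders whose Lipschitz constant is polynomial in $1/\epsilon$, which answers a question of Wu and Verdú. For Bernoulli–Gaussian inputs, among others, unweighted Gaussian matrices have worst-case sensitivity exponential in $1/\epsilon$, with an exponent that we compute, and every linear encoder has sensitivity at least of order $1/(\epsilon\log(1/\epsilon))$.

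## 1 Introduction

### 1.1 Setup

A random vector $X^n\in\mathbb R^n$ with known law is observed through $k=\lfloor Rn\rfloor$ noisy linear measurements
$$Y^k=\mathbf HX^n+\sigma N^k .$$
We follow the formulation of Wu and Verdú [1]. The measurement rate $R$ is fixed, $n\to\infty$, errors are averaged over the input, and the complexity of the decoder is unrestricted. The *noise sensitivity* is the mean-square error per coordinate divided by $\sigma^2$.

### 1.2 Phase transition

The *threshold* of a class of encoders is the infimum of the rates at which the noise sensitivity is bounded in $\sigma$. Write $\mathcal R^*$, $\mathcal R^*_{\rm L}$ and $\mathcal R_{\rm L}$ for the thresholds of optimal nonlinear, optimal linear and i.i.d. random linear encoders.

For i.i.d. inputs, $\mathcal R^*$ is the upper information dimension $\overline d(X)$ [1, Theorem 9]. The main result of [1], Theorem 10, concerns the mixtures
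$$P_X=(1-\gamma)P_{\rm d}+\gamma P_{\rm c},\tag{1}$$
with $P_{\rm d}$ discrete and $P_{\rm c}$ absolutely continuous. If $H(P_{\rm d})<\infty$ and the random matrix is Gaussian, then all three thresholds equal $\gamma$, and the sensitivity is at most $\exp(O(1/(R-\gamma)))$.

Donoho, Javanmard and Montanari [2] later obtained bounded sensitivity with spatially coupled matrices at rates above the upper MMSE dimension $\overline{\mathscr D}(X)$. The replica formula assumed in [1, Theorem 11] has also been proved [3, 4]. For general i.i.d. inputs, the best bounds known to us are therefore
$$\overline d(X)\le\mathcal R^*_{\rm L}(X)\le\mathcal R_{\rm L}(X)\le\overline{\mathscr D}(X),\tag{2}$$
the last under moment assumptions.

### 1.3 Signal model

Throughout, $X=\{X_i\}$ is stationary and ergodic, with zero mean and unit variance. For i.i.d. inputs, $X$ also denotes a single letter. A *mixture* is an i.i.d. input of the form (1) with $0<\gamma<1$. Logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm.

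### 1.4 Main contributions

Our main result, Theorem 3, is that
$$\mathcal R^*_{\rm L}(X)=\mathcal R_{\rm L}(X)=d_{\rm A}(X)$$
for every input in Section 1.3, where $d_{\rm A}$ is defined in Section 2. Thus the middle inequality in (2) is always an equality. Each of the outer ones can be strict. The proof does not use the replica formula, and it needs no moments beyond the second.

We also improve the quantitative part of [1, Theorem 10]. For regular mixtures, Theorems 2 and 4 reduce the Lipschitz constant and the worst-case sensitivity from exponential to polynomial in $1/(R-\gamma)$. This answers the question in [1, Remark 6] for these inputs. Theorem 4 also gives a polynomial lower bound valid for all matrices. Theorem 5 shows that i.i.d. Gaussian matrices cannot in general achieve the improvement.

Section 5 compares these results with earlier work, and Section 6 contains the proofs.

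## 2 Three dimensions

### 2.1 Information dimension

Let $[x]_j=2^{-j}\lfloor 2^jx\rfloor$, applied to vectors componentwise. The entropy rates
$$H_j=\lim_{n\to\infty}\frac1nH([X^n]_j),\qquad j\ge0,$$
are finite because the variance is finite, and $0\le H_{j+1}-H_j\le\log2$. The upper information dimension, in the form used for processes in [5], is
$$\overline d(X)=\limsup_{j\to\infty}\frac{H_j}{j\log2}.$$

### 2.2 MMSE dimension

For a single letter $X$ and an independent $Z\sim\mathcal N(0,1)$, put
$$I(\beta)=I(X;\sqrt\beta X+Z),\qquad\mathsf{mmse}(X,\beta)=\mathsf{mmse}(X\mid\sqrt\beta X+Z),$$
where $\mathsf{mmse}(U|V)=\mathbb E\|U-\mathbb E[U|V]\|^2$. The function $I$ is concave, and by [6],
$$2I'(\beta)=\mathsf{mmse}(X,\beta)\le1/\beta.\tag{3}$$
The upper MMSE dimension is $\overline{\mathscr D}(X)=\limsup_{\beta\to\infty}\beta\,\mathsf{mmse}(X,\beta)$.

### 2.3 Assouad information dimension

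**Definition 1.** Let $a_\ell=\sup_{j\ge0}(H_{j+\ell}-H_j)$. The *Assouad information dimension* of $X$ is
$$d_{\rm A}(X)=\lim_{\ell\to\infty}\frac{a_\ell}{\ell\log2}.$$

The limit exists because $a_\ell$ is subadditive, and it lies in $[0,1]$. While $\overline d$ averages the entropy gain over all scales down to $2^{-j}$, the quantity $d_{\rm A}$ averages it over the worst long window of scales. The Assouad dimension of a set is related to its Minkowski dimension in the same way [7].

**Theorem 1.** *For i.i.d. inputs, $d_{\rm A}$ is invariant under invertible affine maps of $X$, and*
$$\overline d(X)\le d_{\rm A}(X)\le\overline{\mathscr D}(X).$$

For distributions of the form (1), both bounds equal $\gamma$ [1, Theorems 1 and 2]. Hence $d_{\rm A}=\gamma$, whether or not $H(P_{\rm d})$ is finite.

**Remark 1.** Both inequalities can be strict. Let $X$ be the standardized version of $\sum_{i\in S}b_i2^{-i}$, where $S\subset\mathbb N$ and the $b_i$ are independent fair bits. Before standardization, $H_j=|S\cap[1,j]|\log2$. So $\overline d$ is the upper density of $S$, and $d_{\rm A}$ is its upper Banach density.

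- If $S=\bigcup_m\{2^m,\dots,2^m+m\}$, then $\overline d=0$ and $d_{\rm A}=1$.
- If $S=\{2^m:m\ge1\}$, then $d_{\rm A}=0$. Revealing all bits but $b_i$ and taking $\beta=4^i$ shows that $\overline{\mathscr D}\ge\mathsf{mmse}(b_1,1)>0$.

## 3 Noiseless compressed sensing

### 3.1 Definitions

**Definition 2.** A mixture is *regular* if its set of atoms $\mathcal A$ is finite and, for some $C_0\ge1$ and $b>0$,
$$\mathbb P\{0<\operatorname{dist}(X,\mathcal A)\le u\}\le C_0u^b\quad\text{for all }u>0.\tag{4}$$

With finitely many atoms, (4) holds whenever $P_{\rm c}$ has a density in some $L^p$, $p>1$. This covers the sparse, nonnegative sparse and simple signals of [1] with such densities.

### 3.2 Results

**Theorem 2.** *For every regular mixture there are constants $C$ and $\kappa$, depending only on $P_X$, with the following property. For each $R\in(\gamma,1]$ there are matrices $\mathbf H_n\in\mathbb R^{k\times n}$ with $\|\mathbf H_n\|\le1$, and decoders $g_n:\mathbb R^k\to\mathbb R^n$, such that*
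$$\operatorname{Lip}(g_n)\le\frac{C}{(R-\gamma)^\kappa},\qquad\mathbb P\{g_n(\mathbf H_nX^n)\ne X^n\}\to0 .$$

**Remark 2.** The columns of a Gaussian matrix are split into about $\log_2\frac1{R-\gamma}$ blocks whose sizes and gains both decrease geometrically. Decaying power allocations are familiar from sparse superposition codes [8]. The use of unions of subspaces and of Kirszbraun's theorem comes from [1]. The new step is to attribute the difference between two signals to one dominant block. The number of competing subspaces is then exponential only in the size of that block, and the number of spare measurements is proportional to the same size.

## 4 Noisy compressed sensing

### 4.1 Setup

The noise is i.i.d. with zero mean, unit variance and finite non-Gaussianness $\mathcal D_N=\frac12\log(2\pi e)-h(N_1)$. The random matrix $\mathbf A\in\mathbb R^{k\times n}$ has i.i.d. entries with zero mean and variance $1/n$. Their law may depend on $n$, subject to Lindeberg's condition
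$$n\,\mathbb E\big[A_{11}^2\mathbf 1\{|A_{11}|>t\}\big]\to0\quad\text{for every }t>0.\tag{5}$$
This holds if $\sqrt nA_{11}$ has any fixed law with zero mean and unit variance. It also holds for sparse sign matrices whose expected row weight tends to infinity. The input, noise and matrix are independent.

**Definition 3** ([1]). Let
$$D^*_{\rm L}(X,R,\sigma^2)=\limsup_{n\to\infty}\frac1n\inf_{\|\mathbf H\|_{\rm F}^2\le k}\mathsf{mmse}(X^n\mid\mathbf HX^n+\sigma N^k),$$
$$D_{\rm L}(X,R,\sigma^2)=\limsup_{n\to\infty}\frac1n\mathsf{mmse}(X^n\mid\mathbf AX^n+\sigma N^k,\mathbf A).$$
The *worst-case noise sensitivities* are $\zeta^*_{\rm L}(X,R)=\sup_{\sigma>0}D^*_{\rm L}/\sigma^2$ and $\zeta_{\rm L}(X,R)=\sup_{\sigma>0}D_{\rm L}/\sigma^2$. The thresholds $\mathcal R^*_{\rm L}(X)$ and $\mathcal R_{\rm L}(X)$ are the infima of the rates at which they are finite.

For i.i.d. inputs, the Frobenius constraint is the unit power constraint. We keep the Frobenius form for inputs with memory. The optimal matrix may depend on $\sigma$.

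### 4.2 Phase transition of noise sensitivity

**Theorem 3.** *For every stationary ergodic input with zero mean and unit variance, and every noise and ensemble as in Section 4.1,*
$$\mathcal R^*_{\rm L}(X)=\mathcal R_{\rm L}(X)=d_{\rm A}(X).$$

**Remark 3.** Random matrices therefore always attain the threshold of the best linear encoder. For i.i.d. inputs in Gaussian noise, they attain that of the best nonlinear encoder if and only if $d_{\rm A}=\overline d$. For the first input of Remark 1 the gap is as large as possible: $\mathcal R^*=0$ and $\mathcal R^*_{\rm L}=1$. For the second, the threshold is zero although the upper bound in (2) is positive.

### 4.3 Optimal linear encoders near the threshold

In Sections 4.3 and 4.4 the noise is Gaussian, $R\in(\gamma,1]$ and $\epsilon=R-\gamma$.

**Theorem 4.**

1. *For a regular mixture, $\zeta^*_{\rm L}(X,R)\le C^2\epsilon^{-2\kappa}$, with $C,\kappa$ as in Theorem 2.*
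2. *For a mixture in which $P_{\rm c}$ has an almost everywhere continuous density,*
$$\zeta^*_{\rm L}(X,R)\ge\liminf_{\sigma\to0}\frac{D^*_{\rm L}(X,R,\sigma^2)}{\sigma^2}\ge\frac{\gamma^2(1-\gamma)}{16\,\epsilon\log(e/\epsilon)}.\tag{6}$$

### 4.4 Gaussian matrices near the threshold

Let $\phi(\beta)=I(\beta)-\frac\gamma2\log\beta$.

**Theorem 5.** *Let $\mathbf A$ be Gaussian. Let $X$ be a mixture with all moments finite, and with $H(P_{\rm d})$ and $h(P_{\rm c})$ finite. Then*
$$\Delta(X)=\lim_{\beta\to\infty}\phi(\beta)-\inf_{\beta>0}\phi(\beta)$$
*is well defined and finite, and*
$$\lim_{R\downarrow\gamma}\,(R-\gamma)\log\zeta_{\rm L}(X,R)=2\Delta(X).$$
*Moreover, $\Delta(X)>0$ if $P_{\rm c}$ has finite Fisher information and its continuous density is positive at some atom. In particular, this holds for Bernoulli–Gaussian inputs.*

This is the only theorem here that uses the replica formula, in the rigorous form of [4].

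**Remark 4.** If $L$-Lipschitz decoders have vanishing error probability, then $\zeta_{\rm L}\le RL^2$ [1, proof of Theorem 10]. Gaussian matrices thus require $L\ge\exp((\Delta-o(1))/\epsilon)$. When $\Delta>0$, the exponential form of the bounds in [1] cannot be avoided for that ensemble, and the column weights in Theorem 2 cannot be dropped.

**Remark 5.** The weak-noise limit behaves differently from the worst case. Under the hypotheses of Theorem 5, $D_{\rm L}/\sigma^2\to\gamma/\epsilon$ as $\sigma\to0$, as predicted in [1, Theorem 11]; see the end of Section 6.4. Since $D^*_{\rm L}\le D_{\rm L}$ [1, Theorem 7], whenever (6) also applies, the optimal critical exponent of the weak-noise sensitivity is one, even over all linear encoders (cf. [1, Remark 16]).

## 5 Comparisons to earlier results

### 5.1 Thresholds

For sources with memory, Jalali and Poor [9] and Rezagah et al. [10] obtain vanishing reconstruction error at rates above versions of the information dimension. Gutman and Śpiewak [11] prove a matching converse for Gaussian matrices and $\psi^*$-mixing sources with regular marginals. Bounded noise sensitivity is a stronger requirement. For the first input of Remark 1, every positive rate allows the error to vanish as $\sigma\to0$ [2], but by Theorem 3 no rate below one makes it $O(\sigma^2)$.

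Jalal et al. [12] treat arbitrary priors through covering numbers. Their upper and lower bounds differ by a constant times the logarithm of the signal-to-noise ratio, so they do not determine the threshold.

Our achievability proof searches a codebook, as in [9, 10]. It counts competing codewords shell by shell, which is the local entropy method of Le Cam [13]. In fixed dimension, the Assouad dimension of a set is known to control the regularity of the inverses of its projections [14].

### 5.2 Behavior near the threshold

The closest precedent for Theorem 5 is due to Reeves and Gastpar [15]. They show, under an entropy-power condition, that approximate support recovery with i.i.d. matrices needs an excess rate of order $1/\log\mathsf{snr}$. Theorem 5 gives the exact constant in the corresponding statement for mean-square error.

The bound of order $1/\epsilon$ in [2] concerns only the limit $\sigma\to0$; the constant there that is uniform in $\sigma$ is not quantified. The trace bounded in the proof of (6) is a regularized form of the noise amplification of a random subframe, studied in [16].

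## 6 Proofs

### 6.1 Auxiliary results

**Lemma 1.** *For every $j\ge0$:*

(a) *As $x$ ranges over a ball of radius $6\cdot2^{-j}\sqrt n$ in $\mathbb R^n$, $[x]_j$ takes at most $e^{51n}$ values.*

(b) *For any observation $Y$, $H([X^n]_j\mid Y)\le n(2+\log3)+2\cdot4^j\,\mathsf{mmse}(X^n|Y)$.*

*Proof.* For real $t$, $\sum_{v\in\mathbb Z}e^{-(v-t)^2}\le1+\sqrt\pi<3$. Hence $\sum_{v\in\mathbb Z^n}e^{-\|v-c\|^2}\le3^n$ for every $c\in\mathbb R^n$.

In (a), the lattice points $2^j[x]_j$ lie within $7\sqrt n$ of a common center, so there are at most $3^ne^{49n}$ of them.

For (b), let $U=2^j[X^n]_j$ and $c=2^j\mathbb E[X^n|Y]$. Bound the conditional entropy by the cross-entropy against the distribution proportional to $e^{-\|v-c\|^2}$. This gives $H(U|Y)\le n\log3+\mathbb E\|U-c\|^2$. Now use $\|U-2^jX^n\|^2\le n$. ∎

An $r\times s$ matrix $\mathbf Z$ with i.i.d. $\mathcal N(0,1)$ entries satisfies [17]
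$$\mathbb P\{\|\mathbf Z\|>\sqrt r+\sqrt s+t\}\le e^{-t^2/2},\qquad t\ge0.\tag{7}$$
The next lemma is a standard non-asymptotic variant of [1, Lemma 1].

**Lemma 2.** *For every $\Gamma>0$ there is $c\in(0,1)$ such that $\mathbb P\{\sigma_{\min}(\mathbf Z)\le c\sqrt r\}\le2e^{-\Gamma r}$ whenever $s\le4r/5$.*

*Proof.* Let $K=2+\sqrt{2\Gamma}$. By (7), $\|\mathbf Z\|\le K\sqrt r$ except with probability $e^{-\Gamma r}$. The unit sphere has a $(c/K)$-net of size at most $(3K/c)^{4r/5}$. If $\|\mathbf Z\|\le K\sqrt r$ and $\sigma_{\min}(\mathbf Z)\le c\sqrt r$, then $\|\mathbf Zv\|\le2c\sqrt r$ for some $v$ in the net. For a fixed $v$, the Chernoff bound for $\chi_r^2$ gives probability at most $(4c)^r$. Choose $c$ so that $4(3K)^{4/5}c^{1/5}\le e^{-\Gamma}$. ∎

### 6.2 Proofs of results in Section 2

*Proof of Theorem 1.* The first inequality follows from $H_\ell-H_0\le a_\ell$.

For any input, let $V=X^n+2^{-j}Z^n$, with $Z^n$ standard Gaussian and independent of everything else. The entries of $X^n-[X^n]_j$ lie in $[0,2^{-j})$, so the Gaussian capacity bound gives
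$$I(X^n;V)\le H([X^n]_j)+I(X^n;V\mid[X^n]_j)\le H([X^n]_j)+\tfrac n2\log2.\tag{8}$$
For i.i.d. inputs, apply (8), Lemma 1(b) and (3) with $n=1$ to get $|H_j-I(4^j)|\le6$. This does not use the normalization of $X$. Therefore $H_j$ may be replaced by $I(4^j)$ in Definition 1. By (3),
$$I(4^{j+\ell})-I(4^j)=\frac12\int_{4^j}^{4^{j+\ell}}\beta\,\mathsf{mmse}(X,\beta)\,\frac{d\beta}\beta .$$
For any $d>\overline{\mathscr D}(X)$, this is at most $d\ell\log2$ plus a constant independent of $j$ and $\ell$. The second inequality follows.

Replacing $X$ by $aX+a'$ replaces $I(\beta)$ by $I(a^2\beta)$. By (3), the change is at most $|\log|a||$, which proves affine invariance. ∎

### 6.3 Proofs of results in Section 3

*Proof of Theorem 2.* Let $\epsilon=R-\gamma$ and $M=|\mathcal A|$. The constants $\mu,\Gamma,c_1,C_1,\theta$ below depend only on $P_X$. The dimension $n$ is taken large, depending on $R$.

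*Blocks.* Let $m\ge1$ be the least integer with $2^{-m}\le\epsilon$, so that $2^m<2/\epsilon$. Partition the coordinates into blocks $\mathcal B_1,\dots,\mathcal B_m$ of sizes $n_j$, with
$$n_j/n\to w_j=2^{-j}/(1-2^{-m}).$$
Since $w_m\le2\epsilon$ and $\sum_{j>J}w_j=w_J-w_m$, for every $J\le m$ we have
$$R-\gamma\sum_{j<J}w_j=\epsilon+\gamma(2w_J-w_m)\ge\tfrac32\gamma w_J.\tag{9}$$
For large $n$ we also have $\sum_{j>J}n_j\le n_J$, $n_{J-\ell}\le2^{\ell+1}n_J$ and $n_J\ge2^{-m}n$.

*Typical signals.* Choose $\mu\in(0,1)$ so that $16\mu+4C_0\mu^{b/2}\le1/16$ and distinct atoms are more than $\sqrt\mu$ apart. The *pattern* of a vector is obtained by replacing each entry outside $\mathcal A$ by a star. Let $T$ be the set of $x\in\mathbb R^n$ such that, in every block $\mathcal B_j$:

- $\|x_{\mathcal B_j}\|^2\le4n_j$;
- there are at most $\gamma n_j+n^{2/3}$ stars;
- for $1\le\ell\le m$, at most $2C_0\mu^{b\ell/2}n_j$ entries satisfy $0<\operatorname{dist}(x_i,\mathcal A)\le\mu^{\ell/2}$.

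By (4), the law of large numbers and Chebyshev's inequality, $\mathbb P\{X^n\in T\}\to1$.

For $x,x'\in T$, write $z=x'-x$, $z_j=z_{\mathcal B_j}$ and $e_j=\|z_j\|/\sqrt{n_j}\le4$. We claim that, for $1\le\ell\le m$,
$$e_j\le4\mu^\ell\ \Longrightarrow\ \text{the patterns of $x,x'$ differ in at most $16^{-\ell}n_j$ places of }\mathcal B_j.\tag{10}$$
Indeed, at most $16\mu^\ell n_j$ entries of $z_j$ exceed $\mu^{\ell/2}$ in magnitude. At any other place where the patterns differ, one of the two entries is an atom and the other is a non-atom within $\mu^{\ell/2}$ of it. There are at most $4C_0\mu^{b\ell/2}n_j$ such places. Finally,
$$16\mu^\ell+4C_0\mu^{b\ell/2}\le(16\mu+4C_0\mu^{b/2})^\ell\le16^{-\ell}.$$

*Counting patterns.* Fix $x\in T$ and $J\le m$. Call a pattern on $\mathcal B_1\cup\dots\cup\mathcal B_J$ *admissible* if:

- it has at most $\gamma n_j+n^{2/3}$ stars in each $\mathcal B_j$, $j\le J$;
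- for $1\le\ell<J$, it differs from the pattern of $x$ in at most $16^{-\ell}n_{J-\ell}$ places of $\mathcal B_{J-\ell}$.

The binary entropy of $\delta$ is at most $2\sqrt\delta$. Hence the logarithm of the number of admissible patterns is at most
$$n_J\log(M+1)+\sum_{\ell=1}^{J-1}n_{J-\ell}\,4^{-\ell}(2+\log M)\le\Gamma n_J,\qquad\Gamma=4+3\log(M+1).\tag{11}$$

*The random matrix.* Let $\mathbf G=[\mathbf G_1,\dots,\mathbf G_m]$ be a $k\times n$ matrix with i.i.d. $\mathcal N(0,1)$ entries, split according to the blocks. Fix an admissible pattern. For all $x'$ with this pattern and all $j\le J$, the vector $z_j$ lies in one subspace $U_j$, spanned by the starred coordinates and one further vector. Thus $\dim U_j\le\gamma n_j+n^{2/3}+1$.

Put $r=\lceil4\gamma n_J/3\rceil$. For large $n$, we have $r\le2n_J$ and $\dim U_J\le4r/5$, and (9) gives $k-\sum_{j<J}\dim U_j\ge r$. So we can choose an $r\times k$ matrix $\mathbf P$ with orthonormal rows, depending only on $\mathbf G_1,\dots,\mathbf G_{J-1}$, such that $\mathbf P\mathbf G_jU_j=\{0\}$ for $j<J$.

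Given $\mathbf P$, the matrices $\mathbf P\mathbf G_j$ with $j\ge J$ are standard Gaussian. Apply Lemma 2 with $(\Gamma+1)/\gamma$ in place of $\Gamma$, and apply (7). There are $c_1\in(0,1)$ and $C_1=3+\sqrt{2\Gamma+2}$ such that, except with probability $3e^{-(\Gamma+1)n_J}$,
$$\|\mathbf P\mathbf G_Jv\|\ge c_1\sqrt{n_J}\|v\|\ \text{ for all }v\in U_J,\qquad\|\mathbf P[\mathbf G_{J+1},\dots,\mathbf G_m]\|\le C_1\sqrt{n_J}.\tag{12}$$
Let $E_x$ be the event that (12) holds for all $J$ and all admissible patterns. By (11), its complement has probability at most $3\sum_Je^{-n_J}$, which tends to zero uniformly in $x\in T$.

*The dominant block.* Set $\theta=\mu c_1/(4C_1)$, and let $\boldsymbol\Lambda$ be the diagonal matrix equal to $\theta^j$ on $\mathcal B_j$. Suppose that $E_x$ occurs, and let $x'\in T\setminus\{x\}$. Choose $J$ to maximize $\mu^je_j$.

For earlier blocks, $e_{J-\ell}\le\mu^\ell e_J\le4\mu^\ell$. By (10), the pattern of $x'$ on the first $J$ blocks is admissible. For later blocks, $\|z_{J+\ell}\|\le\mu^{-\ell}\|z_J\|$. Using the matrix $\mathbf P$ of this pattern,
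$$\|\mathbf G\boldsymbol\Lambda z\|\ge\|\mathbf P\mathbf G\boldsymbol\Lambda z\|\ge\theta^J\sqrt{n_J}\|z_J\|\Big(c_1-C_1\sum_{\ell\ge1}(\theta/\mu)^\ell\Big)\ge\frac{c_1}2\theta^Jn_Je_J .$$
On the other hand, $\|z\|\le\sqrt n\max_je_j\le\sqrt n\,\mu^{J-m}e_J$. Since $\theta\le\mu$ and $n_J\ge2^{-m}n$, the matrix $\mathbf H=\mathbf G\boldsymbol\Lambda/(3\sqrt n)$ satisfies
$$\|\mathbf H(x'-x)\|\ge\frac{c_1}6\Big(\frac\theta2\Big)^m\|x'-x\|\quad\text{for all }x'\in T.\tag{13}$$

*The decoder.* Let $T_{\mathbf H}$ be the set of $x\in T$ that satisfy (13); it is relatively closed in $T$. By Fubini's theorem, $\mathbb P\{X^n\notin T_{\mathbf H}\}\to0$ on average over $\mathbf G$. By (7), $\|\mathbf H\|\le1$ with probability tending to one. We can therefore fix realizations $\mathbf H_n$ with both properties.

By (13), $\mathbf H_n$ is injective on $T_{\mathbf H_n}$, and its inverse there has Lipschitz constant at most
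$$\frac6{c_1}\Big(\frac2\theta\Big)^m\le\frac6{c_1}\Big(\frac2\epsilon\Big)^\kappa,\qquad\kappa=\log_2\frac2\theta .$$
Kirszbraun's theorem extends this inverse to $\mathbb R^k$ with the same constant. ∎

### 6.4 Proofs of results in Section 4

*Proof of Theorem 3.* By Markov's inequality, some realization of $\mathbf A$ has squared Frobenius norm at most $3k$ and MMSE at most three times the average. Dividing it by $\sqrt3$ gives $D^*_{\rm L}(X,R,\sigma^2)\le3D_{\rm L}(X,R,3\sigma^2)$. Hence $\mathcal R^*_{\rm L}\le\mathcal R_{\rm L}$. It remains to prove $d_{\rm A}\le\mathcal R^*_{\rm L}$ and $\mathcal R_{\rm L}\le d_{\rm A}$.

*Converse:* Suppose $\zeta^*_{\rm L}(X,R)<\infty$. Fix $j$ and $\ell$, put $\sigma=2^{-j-\ell}$, and let $Y=\mathbf HX^n+\sigma N^k$ with $\|\mathbf H\|_{\rm F}^2\le k$. With $V$ as in (8),
$$\mathbb E\|Y-\mathbf HV\|^2=k\sigma^2+4^{-j}\|\mathbf H\|_{\rm F}^2\le k\sigma^2(1+4^\ell).$$
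The Gaussian maximum entropy bound gives
$$I(X^n;Y|V)\le h(Y-\mathbf HV)-h(\sigma N^k)\le\frac k2\log(1+4^\ell)+k\mathcal D_N.\tag{14}$$
Also,
$$H([X^n]_{j+\ell})\le I(X^n;V)+I(X^n;Y|V)+H([X^n]_{j+\ell}\mid Y).$$
Bound the three terms by (8), (14) and Lemma 1(b). Take the infimum over $\mathbf H$, divide by $n$ and let $n\to\infty$:
$$H_{j+\ell}-H_j\le\frac R2\log(1+4^\ell)+R\mathcal D_N+4+2\zeta^*_{\rm L}(X,R).$$
The right side does not depend on $j$. Taking the supremum over $j$, dividing by $\ell\log2$ and letting $\ell\to\infty$ gives $d_{\rm A}\le R$.

*Achievability:* Fix $R>d>d_{\rm A}$. By Definition 1 there is $C_2$ such that
$$H_{j+\ell}-H_j\le d\ell\log2+C_2\quad\text{for all }j,\ell\ge0.\tag{15}$$
Choose $\eta>0$ with $R'=(1-2\eta)R>d$, and put $K=\sqrt{10/\eta}$. Choose an integer $\ell_0$ with $2^{\ell_0}\ge4K$ and
$$(R'-d)\,\ell_0\log2>53+C_2+R\log(8K).\tag{16}$$
None of these constants depends on $\sigma$. Since $D_{\rm L}\le1$, we may assume $\sigma\le1$.

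Let $J\ge0$ satisfy $2^{-J}\le\sigma<2^{1-J}$. Choose $B$ with $\mathbb E(|X_1|+1-B)_+^2<\sigma^2$, and write $\bar q$ for the vector $q$ with its entries clipped to $[-B,B]$. The codebook $\mathcal C$ consists of all $q\in(2^{-J}\mathbb Z)^n$ such that $\|q\|\le3\sqrt n$, $\|q-\bar q\|\le\sigma\sqrt n$, and
$$e^{-n(H_j+1)}\le\mathbb P\{[X^n]_j=[q]_j\}\le e^{-n(H_j-1)},\qquad0\le j\le J.\tag{17}$$
The Shannon–McMillan–Breiman theorem holds for ergodic processes on a countable alphabet with finite marginal entropy [18]. Together with the ergodic theorem, it gives $\mathbb P\{[X^n]_J\in\mathcal C\}\to1$.

By (17), at most $e^{n(H_J-H_j+2)}$ codewords share a value of $[q]_j$. Lemma 1(a) and (15) then give, for every $q$ and $0\le\ell\le J$,
$$\big|\{q'\in\mathcal C:\|q'-q\|\le6\cdot2^{\ell-J}\sqrt n\}\big|\le e^{(53+C_2)n}\,2^{d\ell n}.\tag{18}$$

Call $q\in\mathcal C$ *consistent* if $|Y_i-(\mathbf A\bar q)_i|\le K\sigma$ for at least $(1-\eta)k$ indices $i$. The decoder outputs the first consistent codeword, or $0$ if there is none.

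Condition on $X^n=x$ with $q=[x]_J\in\mathcal C$. Then $\|x-\bar q\|\le2\sigma\sqrt n$, so the residuals $Y_i-(\mathbf A\bar q)_i$ are i.i.d. with second moment at most $5\sigma^2$. Each exceeds $K\sigma$ in magnitude with probability at most $\eta/2$. By Hoeffding's inequality, $q$ is consistent except with probability $e^{-k\eta^2/2}$.

For $\ell_0\le\ell\le J$, consider a codeword $q'$ in the shell
$$3\cdot2^{\ell-J}\sqrt n<\|q'-q\|\le6\cdot2^{\ell-J}\sqrt n,$$
and put $z=\bar q'-\bar q$. Then $\|z\|_\infty\le2B$ and $\|z\|\ge(2^\ell-2)\sigma\sqrt n\ge2^{\ell-1}\sigma\sqrt n$. By (5), Lindeberg's central limit theorem applies to $(\mathbf Az)_1$ along any sequence of such vectors. So, uniformly in $z$ and for large $n$,
$$\mathbb P\{|(\mathbf Az)_1|\le2K\sigma\}\le\frac{4K\sigma}{\sqrt{2\pi}\,2^{\ell-1}\sigma}+o(1)\le4K2^{-\ell}.$$
If $q$ and $q'$ are both consistent, then $|(\mathbf Az)_i|\le2K\sigma$ for at least $(1-2\eta)k$ of the independent rows. By (18), the probability that this happens for some $q'$ in the shell is at most
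$$e^{(53+C_2)n}\,2^{d\ell n}\,2^k\,(4K2^{-\ell})^{(1-2\eta)k},$$
which tends to zero by (16).

There are at most $J+1$ shells. They contain every codeword farther than $3\cdot2^{\ell_0-J}\sqrt n$ from $q$, because $\mathcal C$ has diameter at most $6\sqrt n$. Thus, with probability tending to one,
$$\|\hat X^n-X^n\|\le(3\cdot2^{\ell_0}+1)\sigma\sqrt n .$$
On the remaining event, $\frac1n\|\hat X^n-X^n\|^2\le18+\frac2n\|X^n\|^2$, which is uniformly integrable. Therefore $D_{\rm L}(X,R,\sigma^2)\le(3\cdot2^{\ell_0}+1)^2\sigma^2$. ∎

*Proof of Theorem 4.*

*Achievability:* The matrices of Theorem 2 satisfy $\|\mathbf H_n\|_{\rm F}^2\le k$. Estimate $X^n$ by projecting $g_n(Y^k)$ onto the ball of radius $2\sqrt n$ about the origin, which contains $T$. If $X^n\in T_{\mathbf H_n}$, the error is at most $\operatorname{Lip}(g_n)\sigma\|N^k\|$. The complementary event contributes $o(n)$ to the mean-square error, by uniform integrability. Hence $\zeta^*_{\rm L}\le RC^2\epsilon^{-2\kappa}$.

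*Converse:* Fix $p\in(0,\gamma)$ and let $\delta=R-p\in(0,1)$. An almost everywhere continuous density is approximated from below in $L^1$ by step functions, and hence by squares of smooth compactly supported functions. So $P_X=pP_0+(1-p)P_1$, where $P_0$ has a smooth compactly supported density with finite Fisher information $\mathsf J$.

Let $S$ be the random set of coordinates drawn from $P_0$. Reveal $S$ and all other coordinates to the decoder. Let $\mathbf H$ have columns $v_1,\dots,v_n$ with $\|\mathbf H\|_{\rm F}^2\le k\le n$. Put $\tau=\mathsf J\sigma^2$ and $\omega=\mathsf{mmse}(X^n|Y^k)/(n\sigma^2)$.

By the van Trees inequality [19], the error covariance of $X_S$ dominates the inverse of the Bayesian information matrix $\mathsf J\mathbf I+\sigma^{-2}\mathbf H_S^{\rm T}\mathbf H_S$. Taking traces,
$$n\omega\ge\mathbb E\operatorname{Tr}(\tau\mathbf I+\mathbf H_S^{\rm T}\mathbf H_S)^{-1}.\tag{19}$$
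Let $\mathbf Q_S=\tau(\tau\mathbf I+\mathbf H_S\mathbf H_S^{\rm T})^{-1}$, so that $0\preceq\mathbf Q_S\preceq\mathbf I$. The matrices $\mathbf H_S\mathbf H_S^{\rm T}$ and $\mathbf H_S^{\rm T}\mathbf H_S$ have the same nonzero eigenvalues, so (19) gives
$$\mathbb E\operatorname{Tr}\mathbf Q_S\le k-pn+\tau n\omega\le n(\delta+\tau\omega).\tag{20}$$

Put $\rho_i=v_i^{\rm T}\mathbf Q_{S\setminus\{i\}}v_i$, which is independent of the event $\{i\in S\}$. By the Schur complement formula, the diagonal entries of the inverse in (19) are $1/(\tau+\rho_i)$. The set $\mathcal G=\{i:\|v_i\|^2\le2\}$ has at least $n/2$ elements. Jensen's inequality gives
$$n\omega\ge p\sum_{i\in\mathcal G}\frac1{\tau+\mathbb E\rho_i}\ge\frac{pn^2/4}{n\tau+\sum_{i\in\mathcal G}\mathbb E\rho_i}.\tag{21}$$

To bound the last sum, let
$$\mathbf F=\frac p4\sum_{i\in\mathcal G}v_iv_i^{\rm T},\qquad\mathbf Z_i=-\tfrac12\mathbf 1\{i\in S\}v_iv_i^{\rm T},\qquad\mathbf M=\mathbf F+\sum_{i\in\mathcal G}\mathbf Z_i .$$
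For a fixed symmetric $\mathbf F$ and independent symmetric $\mathbf Z_i$, iterating the consequence of Lieb's theorem in [20, Corollary 3.3] gives
$$\mathbb E\operatorname{Tr}\exp\Big(\mathbf F+\sum_i\mathbf Z_i\Big)\le\operatorname{Tr}\exp\Big(\mathbf F+\sum_i\log\mathbb Ee^{\mathbf Z_i}\Big).$$
Since $1-e^{-t}\ge t/2$ on $[0,1]$, we have $\log\mathbb Ee^{\mathbf Z_i}\preceq-\frac p4v_iv_i^{\rm T}$ for $i\in\mathcal G$. Hence $\mathbb E\operatorname{Tr}e^{\mathbf M}\le k\le n$. Now
$$\frac{p(1-p)}4\sum_{i\in\mathcal G}\mathbb E\rho_i\le\mathbb E\operatorname{Tr}(\mathbf Q_S\mathbf F)\le\mathbb E\operatorname{Tr}(\mathbf Q_S\mathbf M)+\frac{\tau n}2\le n(\delta+\tau\omega)\log\frac1\delta+\delta n+\frac{\tau n}2,$$
where

- the first inequality holds because $\rho_i=v_i^{\rm T}\mathbf Q_Sv_i$ when $i\notin S$;
- the second holds because $\mathbf Q_S\mathbf H_S\mathbf H_S^{\rm T}\preceq\tau\mathbf I$;
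- the third follows from $\mathbf M\preceq\log(1/\delta)\mathbf I+\delta e^{\mathbf M}$ and (20).

Substituting into (21),
$$\frac p{4\omega}\le\tau+\frac4{p(1-p)}\Big(\delta\log\frac e\delta+\tau\omega\log\frac1\delta+\frac\tau2\Big).$$
This holds for all $n$ and $\mathbf H$, and therefore for $\omega=D^*_{\rm L}/\sigma^2$. If the lower limit in (6) is finite, let $\sigma\to0$ along a sequence attaining it. Then let $p\uparrow\gamma$ to obtain (6). ∎

*Proof of Theorem 5.*

*The constant $\Delta$.* Let $W=X$ if $X$ is an atom, and $W=\star$ otherwise. Let $V_\beta=X+Z/\sqrt\beta$ and $X_{\rm c}\sim P_{\rm c}$. The chain rule gives
$$\phi(\beta)=H(W)-H(W|V_\beta)+\gamma h(X_{\rm c}+Z/\sqrt\beta)-\frac\gamma2\log(2\pi e).$$
By lower semicontinuity of relative entropy, $H(W|V_\beta)\to0$ and $h(X_{\rm c}+Z/\sqrt\beta)\downarrow h(X_{\rm c})$ as $\beta\to\infty$. So $\phi$ has a finite limit $c$. It is continuous and tends to $+\infty$ at $0$, so $\Delta$ is finite. If $\Delta>0$, the infimum is attained at some $\beta_0$.

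Suppose that $P_{\rm c}$ has finite Fisher information and positive density at an atom $a$. By de Bruijn's identity, $h(X_{\rm c}+Z/\sqrt\beta)-h(X_{\rm c})=O(1/\beta)$. On the interval $|v-a|\le\beta^{-1/2}$, the joint densities of $(W,V_\beta)$ at $(a,v)$ and at $(\star,v)$ both exceed a positive constant for large $\beta$. The Bayes error in guessing $W$ is thus at least of order $\beta^{-1/2}$, and it is a lower bound on $H(W|V_\beta)$. Hence $\phi(\beta)<c$ for large $\beta$, and $\Delta>0$.

*The replica formula.* We use [4, Theorems 1 and 2] for the additive Gaussian channel, where the optimal generalization error is $\sigma^2$ plus the MMSE per coordinate. With $z=\rho-q$ in the notation of [4], the statement is as follows. For each $\sigma>0$ and almost every $R$, the function
$$F(z)=\psi(z)+\frac R2\log(\sigma^2+z),\qquad\psi(z)=\sup_{\beta\ge0}\Big\{I(\beta)-\frac{\beta z}2\Big\},$$
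has a unique minimizer on $[0,1]$, equal to $D_{\rm L}(X,R,\sigma^2)$.

The distortion $D_{\rm L}$ is nonincreasing in $R$. Since $\psi$ is lower semicontinuous, limit points of minimizers at rates tending to $R$ are minimizers at rate $R$. So for every $R$, $D_{\rm L}$ lies between two minimizers of $F$. These are positive, since $\psi(0)=\infty$.

Define
$$\chi(z)=\psi(z)+\frac\gamma2\log\frac{ez}\gamma=\sup_{\beta>0}\Big\{\phi(\beta)-\frac\gamma2\Big(\frac{\beta z}\gamma-1-\log\frac{\beta z}\gamma\Big)\Big\}.$$
The subtracted term is nonnegative and vanishes at $\beta=\gamma/z$. We need three properties.

1. $\chi(z)\ge\phi(\gamma/z)\ge c-\Delta$.
2. $\chi(z)\to c$ as $z\to0$. The lower bound is property 1. For the upper bound, the range $\beta\le B$ contributes at most $I(B)+\frac\gamma2\log(ez/\gamma)\to-\infty$, and the range $\beta>B$ contributes at most $\sup_{\beta>B}\phi(\beta)$.
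3. If $\Delta>0$, then $z_0=\gamma/\beta_0$ lies in $(0,1]$ and $\chi(z_0)=c-\Delta$. Indeed, $\phi'(\beta_0)=0$ gives $z_0=2I'(\beta_0)\le1$. By concavity, the supremum defining $\psi(z_0)$ is attained at $\beta_0$.

In the variable $u=z/\sigma^2$, $F$ differs by a constant from
$$\Phi(u)=\chi(\sigma^2u)+\frac\epsilon2\log(1+u)+\frac\gamma2\log\Big(1+\frac1u\Big),\qquad0<u\le\sigma^{-2}.$$
Fix $\eta>0$, and choose $z_1\le1$ so that $|\chi-c|\le\eta$ on $(0,z_1]$.

*Upper bound.* Let $u^*$ minimize $\Phi$, and put $u_1=1/\eta$. If $\sigma^2u_1>z_1$, then $u^*\le\sigma^{-2}<u_1/z_1$. Otherwise,
$$c-\Delta+\frac\epsilon2\log(1+u^*)\le\Phi(u^*)\le\Phi(u_1)\le c+\frac{3\eta}2+\frac\epsilon2\log(1+u_1).$$
Both bounds are uniform in $\sigma$. Hence $\limsup_{\epsilon\to0}\epsilon\log\zeta_{\rm L}\le2\Delta+3\eta$.

*Lower bound.* If $\Delta=0$, use $\zeta_{\rm L}(X,R)\ge\zeta_{\rm L}(X,1)>0$. Otherwise take $3\eta<\Delta$, and set
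$$u_0=\exp\big(2(\Delta-3\eta)/\epsilon\big),\qquad\sigma^2=z_0/u_0 .$$
Then $\Phi(u_0)\to c-3\eta$ as $\epsilon\to0$, while $\Phi(u)\ge c-\eta$ whenever $\sigma^2u\le z_1$. For small $\epsilon$, every minimizer of $F$ therefore exceeds $z_1$, and $\zeta_{\rm L}\ge z_1u_0/z_0$. Hence $\liminf_{\epsilon\to0}\epsilon\log\zeta_{\rm L}\ge2\Delta-6\eta$. Letting $\eta\to0$ completes the proof. ∎

To obtain the limit in Remark 5, fix $\epsilon$ and let $\sigma\to0$. The minimizers $u^*$ stay bounded, and $\chi(\sigma^2u)\to c$ uniformly for bounded $u$. So $u^*$ converges to the minimizer of the last two terms of $\Phi$, which is $\gamma/\epsilon$.

## 7 Concluding remarks

A nonlinear encoder can move information from one scale of the input to another, so its threshold depends on the average entropy gain per scale. A linear encoder must pay for the worst long window of scales. Random matrices attain this linear threshold for every stationary ergodic input of finite variance. Near the threshold, however, the choice of matrix matters. For Bernoulli–Gaussian inputs,
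$$\log\zeta^*_{\rm L}=\Theta\Big(\log\frac1{R-\gamma}\Big),\qquad\log\zeta_{\rm L}\sim\frac{2\Delta}{R-\gamma}\quad\text{for Gaussian matrices.}$$

Three questions remain open. The exponent $\kappa$ in Theorem 2 depends on the input and has not been optimized, so the exact power law of $\zeta^*_{\rm L}$ is undetermined. We do not know whether condition (4) can be removed. Finally, our decoders are not computationally efficient.
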